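\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hyperk\"ahler SYZ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

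\begin{document}
\begin{abstract}
We give a short proof that nef line bundles on compact hyperk\"ahler
manifolds are semiample. The special Lagrangian torus needed in the argument
is found by the maximum principle and a Harnack inequality in one complex
variable.
\end{abstract}
\maketitle

\section{Introduction}

By a compact irreducible hyperk\"ahler manifold we mean a compact K\"ahler
manifold $M$ with $\pi_1(M)=1$ whose holomorphic two-forms are the multiples
of a single symplectic form. This note contains a new proof of the following
theorem of Engel--Mauri \cite{EM} and OpenAI \cite{OAI}.

\begin{theorem}[Generalized abundance]\label{thm:abundance}
Every nef line bundle on a compact irreducible hyperk\"ahler manifold is
semiample.
\end{theorem}

Write $\dim M=2n$, and let $q$ be the Beauville--Bogomolov--Fujiki form on
$H^2(M,\bZ)$. It has signature $(3,b_2-3)$ and satisfies Fujiki's relation
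$\int_M\alpha^{2n}=c_Mq(\alpha)^n$, with $c_M>0$. A nef line bundle $L$ has
$q(L)\geq0$. If $q(L)>0$, then $M$ is projective and the base point free
theorem applies. If $c_1(L)=0$, then $L$ is trivial. What remains is the
following statement.

\begin{theorem}[Hyperk\"ahler SYZ conjecture]\label{thm:SYZ}
If $L$ is a nef line bundle on a compact irreducible hyperk\"ahler manifold
$M$, with $c_1(L)\neq0$ and $q(L)=0$, then a positive power of $L$ is the
pullback of an ample line bundle under a Lagrangian fibration
$f\colon M\to B$.
\end{theorem}

The proofs in \cite{EM} and \cite{OAI} share a plan, which Engel and Mauri
trace to \cite[\S3.5--\S3.6]{HM}. One finds a special Lagrangian torus in a
maximal degeneration and makes it holomorphic by a hyperk\"ahler rotation.
Theorems of Greb--Lehn--Rollenske \cite{GLR} and Soldatenkov--Verbitsky
\cite{SV} then finish the argument.

The difficulty is to find the torus. Engel and Mauri take it from the metric
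SYZ theorem of Li \cite{Li} and Blum--Liu \cite{BL}. That theorem rests on
the non-archimedean Monge--Amp\`ere equation, on the convergence of
Calabi--Yau potentials, and on finite generation results in birational
geometry. OpenAI \cite[\S2--\S3]{OAI} selects non-collapsed base points and
takes a Gromov--Hausdorff limit. The limit is then identified with a flat
cylinder by Cheeger--Colding--Naber theory, estimates for harmonic maps, and a
removal of singularities. Theorem~\ref{thm:abundance} is also a special case
of the main result claimed in \cite{OAI2}, whose inputs include log abundance.

We keep the plan, but construct the torus with none of these tools. The new
point is Proposition~\ref{prop:max}. We apply the Chern--Lu inequality to the
logarithmic tangent bundle of a semistable model, with a weight quadratic in
the logarithmic distances to the components of the central fiber. The maximum
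principle bounds the Ricci-flat metric at the maximum point, and it also
\emph{locates} this point: it must approach a stratum of dimension zero. A
Harnack inequality on complex lines spreads the bound to arbitrarily large
balls in logarithmic coordinates, so the metric is almost flat there. This
gives one special Lagrangian torus (Theorem~\ref{thm:torus}). It does not give
the fibration on a set of almost full measure obtained in \cite{Li}, but one
torus is enough.

\subsection{Sources}
The new argument is in \S\ref{sec:torus}. Its conclusion, for algebraic
families, is essentially the torus theorem of \cite[\S2]{OAI}, and also follows
from \cite{Li,BL}. Applying the maximum principle to the logarithm of a trace
minus a potential goes back to Aubin and Yau, cf.~\cite{Yau}. Reference metrics
that are convex in logarithmic coordinates were used for integral estimates by
Li--Tosatti \cite{LT}.

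The other two sections prove the known steps in the form needed here. The
rotation criterion of \S\ref{sec:slag} appears in both \cite{EM} and
\cite{OAI}, and the perturbation lemma is due to McLean \cite{McL} and Zhang
\cite{Zhang}. The modular curve, the use of monodromy in degree two, and the
non-projective rotation in \S\ref{sec:HK} are as in \cite[\S4--\S5]{OAI}. No
result of \cite{EM,OAI,OAI2,Li,BL} is assumed.

\subsection{AI disclosure}
This note was written by an AI system and has not been refereed.

\section{Special Lagrangian submanifolds}\label{sec:slag}

For a form $\Omega$ of type $(d,0)$, put
$|\Omega|^2\coloneqq i^{d^2}\Omega\wedge\overline\Omega$.

\begin{definition}
A \emph{Calabi--Yau structure} on a complex $d$-fold consists of a K\"ahler form
$\omega$ and a holomorphic $d$-form $\Omega$ such that $\omega^d$ is a constant
multiple of $|\Omega|^2$. A real $d$-dimensional submanifold $F$ is
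\emph{special Lagrangian} if $\omega|_F=0$ and
$\Im(e^{i\vartheta}\Omega)|_F=0$ for some constant $\vartheta\in\bR$.
\end{definition}

Consider a hyperk\"ahler metric $g$ on a manifold of real dimension $4n$, with
complex structures $I,J,K=IJ$ and K\"ahler forms $\omega_I,\omega_J,\omega_K$.
The forms $\sigma_I=\omega_J+i\omega_K$ and $\sigma_J=\omega_K+i\omega_I$ are
holomorphic symplectic for $I$ and $J$ respectively. The form
$\Omega_I=\sigma_I^n/n!$ has absolute value one on every orthonormal basis of
an $\omega_I$-Lagrangian subspace.

\begin{proposition}\label{prop:rotation}
Let $F$ be a special Lagrangian torus for $(\omega_I,\Omega_I)$ such that
$\omega_K|_F$ is exact. Then $F$ is a $J$-complex submanifold,
$\sigma_J|_F=0$, and $(F,J)$ is a complex torus.
\end{proposition}

\begin{proof}
Since $\Omega_I$ has constant phase on $F$ and $\omega_K|_F$ is exact,
\[
\mathrm{Vol}(F)=\Big|\int_F\Omega_I\Big|=\Big|\int_F\frac{\omega_J^n}{n!}\Big|.
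\]
Wirtinger's inequality \cite{HL} says that $|\omega_J^n/n!|\leq\mathrm{vol}$ on
every real $2n$-plane, with equality only on $J$-invariant planes. So $F$ is
$J$-complex. For $a,b$ tangent to $F$ we get
$\omega_K(a,b)=\omega_I(Ja,b)=0$, hence $\sigma_J|_F=0$.

The Albanese map of the compact K\"ahler manifold $(F,J)$ is an isomorphism on
integral cohomology, as both rings are exterior algebras on $H^1$. Thus it has
degree one. It is finite, because the K\"ahler class of $F$ is a pullback.
Hence it is an isomorphism.
\end{proof}

In the cylinder $\bC^d/(2\pi i\bZ)^d$ with coordinates $w$, let
$\bT=\{\Re w=0\}$ and $U=\{|\Re w|<1\}$.

\begin{lemma}\label{lem:perturb}
Let $(\omega_k,\Omega_k)$ be Calabi--Yau structures on $U$, with $\omega_k$
exact, converging in $C^\infty_{\rm loc}$ to a Calabi--Yau structure
$(\omega_\infty,\Omega_\infty)$ with constant coefficients. For large $k$, there
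is a special Lagrangian torus for $(\omega_k,\Omega_k)$ isotopic to $\bT$.
\end{lemma}

\begin{proof}
Multiply the $\Omega_k$ by constants of modulus one so that
$\int_\bT\Omega_k>0$, for all large $k\leq\infty$. Then $\omega_k$ and
$\Im\Omega_k$ have zero periods on $\bT$. For $k=\infty$ they have constant
coefficients, so they restrict to zero on $\bT$.

For a small map $\xi\colon\bT\to\bR^d$ of class $C^{2,1/2}$ and mean zero, put
\[
f_\xi(w)=w+\xi(w),\qquad
P_k(\xi)=(f_\xi^*\omega_k,\ f_\xi^*\Im\Omega_k).
\]
The maps $P_k$ take values in the Banach space of pairs of exact $C^{1,1/2}$
forms on $\bT$ of degrees $2$ and $d$. They converge to $P_\infty$ in $C^1$
near $0$, and $P_\infty(0)=0$. The derivative of $P_\infty$ at $0$ is
\[
\xi\longmapsto(d\alpha,\ c\,d{*\alpha}),\qquad
\alpha=(\iota_\xi\omega_\infty)|_\bT,
\]
with a constant $c\neq0$; cf.~\cite[\S3]{McL}. Here $\alpha$ ranges over the
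one-forms orthogonal to the harmonic ones, so the derivative is an isomorphism
by Hodge theory. By the inverse function theorem, $P_k$ has a zero near $0$ for
large $k$. Its graph is calibrated, hence minimal and smooth.
\end{proof}

\section{Tori in maximal degenerations}\label{sec:torus}

Let $(X,\gamma)$ be a K\"ahler manifold of dimension $d+1$, and let
$\pi\colon X\to\bD$ be a proper holomorphic map to a small disk with coordinate
$t$. Assume that $\pi$ is \emph{semistable}: it is smooth with connected fibers
over $\bD^*$, and $X_0=\sum E_a$ is a reduced simple normal crossing divisor.
Throughout,
\[
s\coloneqq-\log|t|.
\]

\begin{definition}\label{def:maximal}
We call $\pi$ a \emph{maximal degeneration} if $K_{X/\bD}$ has a holomorphic
section $\Omega$, with no zero outside $X_0$, such that
$\int_{X_t}|\Omega|^2\geq cs^d$ for some $c>0$ and all small $t\neq0$.
\end{definition}

If $d+1$ components of $X_0$ meet at a point, fix a coordinate polydisk centered
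there in which $t=z_0\cdots z_d$. As in \cite{EM}, the tori
$X_t\cap\{|z_j|=r_j\text{ for all }j\}$, with $\prod r_j=|t|$, are called
\emph{profound}. We do not assume that such a point exists; the proof will
produce one.

By Yau's theorem \cite{Yau}, each $X_t$ with $t\neq0$ carries a Ricci-flat
K\"ahler form
\[
\omega=\omega_t=s\,(\gamma+\ddb\varphi),\qquad
\varphi=\varphi_t\in C^\infty(X_t).
\]

\begin{theorem}\label{thm:torus}
Let $\pi$ be a maximal degeneration. For all small $t\neq0$, the fiber
$(X_t,\omega,\Omega)$ contains a special Lagrangian torus isotopic to a profound
torus.
\end{theorem}

We work on a compact neighborhood of $X_0$. The letter $C$ denotes positive
constants independent of $t$.

Let $V$ be the sheaf of holomorphic vector fields on $X$ that annihilate $t$. It
is a vector bundle of rank $d$, equal to $TX_t$ on the smooth fibers. Indeed, in
coordinates centered at a point $o\in X_0$ with $t=z_0\cdots z_k$, it has the
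frame
\begin{equation}\label{eq:frame}
z_j\partial_{z_j}-z_0\partial_{z_0}\quad(1\leq j\leq k),\qquad
\partial_{z_j}\quad(k<j\leq d).
\end{equation}
The dual frame consists of the $dz_j/z_j$ and the $dz_j$, so
$\det V^*=K_{X/\bD}$.

Let $\rho_a\leq0$ be the logarithm of the squared norm of the canonical section
of $\mathcal O(E_a)$, for some smooth Hermitian metric. Then
$\sum\rho_a=-2s+O(1)$, and $\ddb\rho_a$ extends smoothly from $X\setminus X_0$
to $X$. So on $X_t$ we have
\begin{equation}\label{eq:rho}
|\rho_a|\leq Cs,\qquad -C\gamma\leq\ddb\rho_a\leq C\gamma.
\end{equation}
Put
\[
\eta\coloneqq\gamma+\sum_a i\partial\rho_a\wedge\bar\partial\rho_a .
\]
This is a smooth Hermitian metric on $V$, \emph{also along} $X_0$. It is smooth
because $\partial\rho_a-dz_j/z_j$ is smooth wherever $E_a=\{z_j=0\}$. It is
positive at $o$ because the kernel of $\gamma$ on $V_o$ is spanned by the first
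$k$ vectors in \eqref{eq:frame}, and the $\partial\rho_a$ span the dual of this
kernel.

Since $\omega$ is Ricci-flat, $\omega^d/|\Omega|^2$ is constant on $X_t$. The
integral $\int_{X_t}\omega^d$ is a fixed multiple of $s^d$, and $\Omega$ is a
bounded section of $\det V^*$. So Definition~\ref{def:maximal} gives
\begin{equation}\label{eq:volume}
\omega^d\leq C|\Omega|^2\qquad\text{and}\qquad\omega^d\leq C\eta^d .
\end{equation}

\begin{proposition}\label{prop:max}
For small $t\neq0$, there are a point $p_t\in X_t$ and a smooth function
$\psi\geq0$ on $X_t$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi\leq C$ and $\gamma\leq Cs^{-1}\eta$ at the point $p_t$;
\item $C^{-1}e^{-\psi}\eta\leq\omega\leq Ce^{(d-1)\psi}\eta$ on $X_t$;
\item $-C(\gamma+s^{-1}\eta)\leq\ddb\psi\leq Cs^{-1}\omega$ on $X_t$.
\end{enumerate}
Here all forms are restricted to $X_t$.
\end{proposition}

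\begin{proof}
Let $u=\tr_\omega\eta$ and $\Delta_\omega=\tr_\omega\ddb$. The eigenvalues of
$\eta$ with respect to $\omega$ are at most $u$, and their product is at least
$C^{-1}$ by \eqref{eq:volume}. Hence
\begin{equation}\label{eq:eigen}
u\geq C_0^{-1},\qquad u^{-1}\eta\leq\omega\leq Cu^{d-1}\eta .
\end{equation}

We use the Chern--Lu inequality \cite{Lu} in the form
\begin{equation}\label{eq:CL}
\Delta_\omega\log u\geq-C_1\tr_\omega\gamma .
\end{equation}
To prove it, view the identity as a holomorphic section $e$ of the Hermitian
bundle $(TX_t,\omega)^*\otimes(V,\eta)|_{X_t}$. Then $|e|^2=u$. If $\Theta$ is
the curvature of this bundle, then
$\ddb\log|e|^2\geq-\langle i\Theta e,e\rangle/|e|^2$, since curvature decreases
in holomorphic subbundles. Take the trace with respect to $\omega$. The first
factor contributes the Ricci curvature of $\omega$, which is zero. The curvature
of $(V,\eta)$ is a smooth form on the total space $X$, so it is bounded by
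$C_1\gamma$. This proves \eqref{eq:CL}. It is essential that the right side
involves $\gamma$ and not $\eta$.

For a constant $A$, set
\[
\psi\coloneqq A\varphi-\frac1{2s}\sum_a\rho_a^2 .
\]
By the definitions of $\omega$ and $\eta$,
\[
\ddb\psi=\frac{A\omega-\eta}{s}-\theta,\qquad\text{where}\quad
\theta=\Big(A-\frac1s\Big)\gamma+\sum_a\frac{\rho_a}{s}\,\ddb\rho_a .
\]
By \eqref{eq:rho}, we can fix $A>0$, independent of $t$, such that
$(C_1+1)\gamma\leq\theta\leq C\gamma$. This gives (c). Together with
\eqref{eq:CL}, it also gives
\[
\Delta_\omega(\log u-\psi)\geq\tr_\omega\gamma+\frac{u-Ad}{s}.
\]
Let $p_t$ be a maximum point of $\log u-\psi$ on the compact manifold $X_t$.
Then
\begin{equation}\label{eq:atmax}
u+s\tr_\omega\gamma\leq Ad\qquad\text{at }p_t .
\end{equation}

Add a constant to $\varphi$ so that $\psi=\log(C_0u)$ at $p_t$. Then
$\psi\geq\log(C_0u)\geq0$ everywhere, and (b) follows from \eqref{eq:eigen}. At
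$p_t$, \eqref{eq:atmax} and \eqref{eq:eigen} give $\psi\leq C$ and
$s\gamma\leq Ad\,\omega\leq C\eta$, which is (a).
\end{proof}

By (b) and (c), the upper bound for $\ddb\psi$ is useful only where $\psi$ is
already known to be bounded. In one complex variable this is enough for a Harnack
inequality. The proof is Beurling's circular projection argument;
cf.~\cite[\S4.5]{Ran}.

\begin{lemma}\label{lem:harnack}
There is an absolute constant $b$ with the following property. Let $h\geq0$ be a
smooth function on the disk $\{|\zeta|\leq1\}\subset\bC$, with $h(0)\leq1$.
Suppose that its Euclidean Laplacian satisfies $\Delta h\geq-1$ everywhere, and
$\Delta h\leq1$ wherever $h\leq b$. Then $h\leq b$ on $\{|\zeta|\leq1/2\}$.
\end{lemma}

\begin{proof}
We first show that every continuous superharmonic function $v\geq0$ on the unit
disk satisfies
\begin{equation}\label{eq:circle}
\max_{|\zeta|=r}v\leq b_0\,v(0)\qquad\text{for some }r\in[\tfrac12,\tfrac34],
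\end{equation}
where $b_0$ is an absolute constant. The Riesz decomposition reads
$v=v_0+\int G(\cdot,\xi)\,d\mathsf m(\xi)$, with $v_0\geq0$ harmonic, $\mathsf m$
a positive measure, and
\[
G(\zeta,\xi)=\frac12\log\Big(1+\frac{(1-|\zeta|^2)(1-|\xi|^2)}{|\zeta-\xi|^2}\Big)
\leq G(|\zeta|,|\xi|).
\]
Harnack's inequality for $v_0$ gives, for $r\leq3/4$,
\[
\max_{|\zeta|=r}v\leq7v_0(0)+\int G(r,|\xi|)\,d\mathsf m(\xi).
\]
The integral $\int_{1/2}^{3/4}G(r,x)\,dr$ is bounded for $x\in[0,1)$, and is
$O(1-x)$ as $x\to1$. So it is at most a constant times $G(0,x)=-\log x$.
Averaging over $r$ proves \eqref{eq:circle}.

Now take $b=2b_0+1$ and $v=\min(h,b)+(1-|\zeta|^2)/4$. On the open set
$\{h<b\}$ we have $\Delta v\leq0$. At any other point, $v$ is touched from above
by the superharmonic function $b+(1-|\zeta|^2)/4$, so it satisfies the mean value
inequality there too. Thus $v$ is superharmonic, and $v(0)\leq2$. On the circle
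given by \eqref{eq:circle} we get $\min(h,b)\leq b-1$, that is, $h\leq b-1$. As
$h+|\zeta|^2/4$ is subharmonic, $h\leq b$ inside this circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
It suffices to find the torus along a subsequence of any given sequence $t\to0$.
So we may assume that $p_t$ converges to a point $o\in X_0$. By
Proposition~\ref{prop:max}(a), $\gamma$ vanishes on $V_o$. In view of
\eqref{eq:frame}, this means that $d+1$ components of $X_0$ meet at $o$.

In the polydisk centered at $o$, define
\[
\Phi_t(w)=\big(z_0(p_t)e^{-w_1-\dots-w_d},\ z_1(p_t)e^{w_1},\ \dots,\
z_d(p_t)e^{w_d}\big).
\]
Fix $R\geq1$. For small $t$, the map $\Phi_t$ embeds the part
$\{|\Re w|\leq2R\}$ of the cylinder in $X_t$, sending $0$ to $p_t$ and $\bT$ to a
profound torus. We pull everything back by $\Phi_t$, and further to $\bC^d$. The
images of these embeddings shrink to $o$, and the $\partial_{w_j}$ correspond to
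the frame \eqref{eq:frame}. Therefore, uniformly on $\{|\Re w|\leq2R\}$,
\[
\gamma\to0,\qquad\eta\to\eta_\infty,\qquad\Omega\to\Omega_\infty,
\]
where $\eta_\infty>0$ and $\Omega_\infty$ are the forms with constant
coefficients given by $\eta$ and $\Omega$ on $V_o$. Parts (b) and (c) of
Proposition~\ref{prop:max} now yield
\[
-\varepsilon_t\,\eta_\infty\leq\ddb\psi\leq
\varepsilon_t\,e^{(d-1)\psi}\eta_\infty
\quad\text{on }\{|w|\leq2R\},\qquad\varepsilon_t\to0 .
\]

Let $C_2$ be a uniform upper bound for $\psi(p_t)$. For small $t$,
Lemma~\ref{lem:harnack} applies to $h(\zeta)=\psi(2R\zeta w)/C_2$ for all unit
vectors $w\in\bC^d$ at once. Hence $\psi\leq bC_2$ on $\{|w|\leq R\}$, and (b)
gives
\begin{equation}\label{eq:equiv}
C^{-1}\eta_\infty\leq\omega\leq C\eta_\infty\qquad\text{on }\{|w|\leq R\}.
\end{equation}
How small $t$ must be depends on $R$, but the constant $C$ does not.

Recall the interior estimates of Calabi and Evans--Krylov; see \cite{SW} for a
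local proof. If a Ricci-flat K\"ahler metric on the unit ball lies between
$C^{-1}$ and $C$ times the Euclidean metric, then its derivatives of order $\ell$
on the ball of radius $1/2$ are bounded in terms of $C$, $d$ and $\ell$. By
\eqref{eq:equiv} and scaling, the derivatives of order $\ell$ of $\omega$ are
$O(R^{-\ell})$ on $\{|w|\leq R/2\}$. Since $R$ is arbitrary, a subsequence of the
forms $\omega$ converges in $C^\infty_{\rm loc}$ to a K\"ahler form with constant
coefficients.

The holomorphic forms $\Omega$ also converge in $C^\infty_{\rm loc}$, and
$\Omega_\infty\neq0$ by \eqref{eq:volume}. Finally, $\omega$ is exact on $U$,
because $\gamma$ is exact on the polydisk. Lemma~\ref{lem:perturb} provides the
torus.
\end{proof}

\section{Hyperk\"ahler SYZ conjecture}\label{sec:HK}

Let $\cM$ be a connected component of the moduli space of compact irreducible
hyperk\"ahler manifolds of dimension $2n$ with a marking
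$H^2(M,\bZ)\simeq(\Lambda,q)$. The period map
\[
\cM\to\cD=\{[\sigma]\in\mathbb P(\Lambda_\bC):q(\sigma)=0,\
q(\sigma,\bar\sigma)>0\}
\]
is a surjective local isomorphism, and a member of $\cM$ is projective if and
only if it has a rational $(1,1)$-class of positive square; see \cite{Bea} and
\cite[Thms.~8.1 and~3.11]{Huy}. As in the earlier proofs, we also use the
following two published results.

\begin{theorem}[{\cite[Thm.~4.1]{GLR}, \cite[Prop.~2.2]{GL}}]\label{thm:GLR}
If a non-projective compact irreducible hyperk\"ahler manifold contains a
Lagrangian complex torus, then it admits a Lagrangian fibration over a normal
projective variety.
\end{theorem}

\begin{theorem}[{\cite[Prop.~2.7, Thms.~3.7 and~3.8]{SV}}]\label{thm:SV}
Let $\lambda\in\Lambda$ be primitive and isotropic. If $\lambda$ is the class of
a semiample line bundle on one member of $\cM$, then every nef line bundle of
class $\lambda$ on a member of $\cM$ is semiample.
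\end{theorem}

Fix a primitive isotropic $\lambda\in\Lambda$. Choose an isotropic
$\nu\in\Lambda_\bQ$ with $q(\lambda,\nu)=1$, and then $\mu\in\Lambda_\bQ$
orthogonal to both, with $q(\mu)>0$. The space
$W=\langle\lambda,\mu,\nu\rangle_\bQ$ has signature $(2,1)$, so $W^\perp$ has
signature $(1,b_2-4)$. For $\tau$ in the upper half-plane $\bH$, put
\[
\sigma(\tau)\coloneqq\nu+\tau\mu-\tfrac12\tau^2q(\mu)\lambda .
\]
Then $[\sigma(\tau)]\in\cD$, because
\begin{equation}\label{eq:qsigma}
q(\sigma(\tau),\sigma(\tau'))=-\tfrac12q(\mu)(\tau-\tau')^2
\qquad\text{for all }\tau,\tau'\in\bC.
\end{equation}

\begin{lemma}\label{lem:family}
There are a projective semistable family $\pi\colon X\to\bD$, an integer $m>0$,
and markings of the fibers $X_t$, $t=e^{2\pi i\tau/m}$, locally constant in
$\tau$, such that the marked fiber lies in $\cM$ and has period $[\sigma(\tau)]$.
The monodromy of $\pi$ fixes $\lambda$.
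\end{lemma}

\begin{proof}
Choose a transcendental $\tau_0\in\bH$ and $Y\in\cM$ with period
$[\sigma(\tau_0)]$. The rational $(1,1)$-classes of $Y$ form the space $W^\perp$.
So $Y$ is projective and has a very ample class $v\in W^\perp$. The group
\[
\Gamma=\{g\in\mathrm O(\Lambda):gv=v,\ g\equiv1\bmod3\}
\]
is torsion-free, and acts freely on $\cD_v=\cD\cap v^\perp$. The quotient
$\Gamma\backslash\cD_v$ is quasi-projective, and every holomorphic map to it from
a quasi-projective variety is algebraic \cite[Thm.~3.10]{Bor}. We consider two
such maps.

First, embed $Y$ by the complete linear system of $v$. Let $S$ be the connected
component containing $Y$ of the locus of smooth subvarieties in the reduced
Hilbert scheme. After a finite \'etale cover of $S$, the monodromy lies in
$\Gamma$, and we have a period map $S\to\Gamma\backslash\cD_v$.

Second, let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
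\mathrm{SL}_2(\bQ)$ act trivially on $W^\perp$, and on $W$ by
$g\cdot\sigma(\tau)=(c\tau+d)^2\sigma(g\tau)$. This action is isometric by
\eqref{eq:qsigma}. For sufficiently divisible $N\geq3$, it embeds the principal
congruence subgroup $\Gamma(N)$ in $\Gamma$. So $\sigma$ induces a map from the
modular curve $\Gamma(N)\backslash\bH$ to $\Gamma\backslash\cD_v$.

Since $H^1(Y,\mathcal O(1))=0$, the embedding of $Y$ extends to its small
deformations with periods $[\sigma(\tau)]$. Thus the fiber product of our two
maps has a local section over $\Gamma(N)\backslash\bH$ through $(Y,\tau_0)$. It
therefore contains an irreducible algebraic curve through this point which
dominates $\Gamma(N)\backslash\bH$. Let $\Sigma$ be its normalization. It carries
a smooth projective family, and parallel transport from $Y$ defines a map from
the universal cover $\widetilde\Sigma$ to $\cM$. Let
$\tau\colon\widetilde\Sigma\to\bH$ be the lift of
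$\Sigma\to\Gamma(N)\backslash\bH$ with value $\tau_0$ at the base point. By
uniqueness of lifts to the covering $\cD_v\to\Gamma\backslash\cD_v$, the period
map of $\widetilde\Sigma$ is $[\sigma(\tau)]$, and the monodromy is the induced
homomorphism $\pi_1(\Sigma)\to\Gamma(N)$.

The image $\Gamma'$ of this homomorphism has finite index, as it comes from a
dominant morphism of algebraic curves. The map $\Sigma\to\Gamma'\backslash\bH$
extends to a surjection of smooth completions. Take a punctured disk
$\bD^*\subset\Sigma$ around a point over the cusp $i\infty$. As
$\pi_1(\Sigma)\to\Gamma'$ is onto, $\tau$ identifies some component of the
preimage of $\bD^*$ in $\widetilde\Sigma$ with a half-plane $\{\Im\tau>y_0\}$.
For some integer $m>0$, the function $t=e^{2\pi i\tau/m}$ is a coordinate on
$\bD^*$. The monodromy around $\bD^*$ is generated by the isometry
$\sigma(\tau)\mapsto\sigma(\tau+m)$, which fixes $\lambda$. Finally, semistable
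reduction \cite{KKMS} fills in the family over $\bD$, after replacing $m$ by a
multiple.
\end{proof}

As $\lambda$ is invariant, the condition $q(\sigma_t,\lambda)=1$ defines a
single-valued holomorphic family of symplectic forms $\sigma_t$ on the fibers
$X_t$, $t\neq0$. The class of $\sigma_t$ is $\sigma(\tau)$.

\begin{lemma}\label{lem:maximal}
The family $\pi$ is a maximal degeneration, with $\Omega=\sigma_t^n$. The classes
$\lambda$ and $\mu$ restrict to zero on every profound torus.
\end{lemma}

\begin{proof}
By Fujiki's relation and \eqref{eq:qsigma}, $\int_{X_t}|\Omega|^2$ is a fixed
positive multiple of $(\Im\tau)^{2n}$, hence of $s^{2n}$. In particular, the
holomorphic top form $\Omega\wedge dt$ is square integrable near $X_0$, so it
extends holomorphically across $X_0$. This proves the first claim.

Fix the radii $r_j$ of a profound torus, and let $t$ move on the circle
$|t|=\prod r_j$. The arguments of $z_1,\dots,z_{2n}$ give embeddings
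$j_t\colon\bT\to X_t$ which depend continuously on $t$. By homotopy invariance,
the map $j^*\colon\Lambda_\bC\to H^2(\bT,\bC)$ induced by $j_t$ and the marking
does not depend on $\Re\tau$. So $j^*\sigma(\tau)=[j_t^*\sigma_t]$ is both
polynomial and periodic in $\Re\tau$. It is therefore constant, which means that
$j^*\lambda=j^*\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:SYZ} and~\ref{thm:abundance}]
By the discussion in the introduction, we may assume that $c_1(L)$ is nonzero and
isotropic. Line bundles on $M$ correspond bijectively to integral
$(1,1)$-classes, so after taking a root we may also assume that $\lambda=c_1(L)$
is primitive. Mark $M$, let $\cM$ be its component, and take the family of
Lemma~\ref{lem:family}, with any K\"ahler form $\gamma$ on $X$. The class of
$\gamma|_{X_t}$ is independent of $\tau$ and orthogonal to every $\sigma(\tau)$,
hence to $\lambda$.

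Choose $\tau=x+iy$ with $x$ \emph{irrational} and $y$ large. By
Theorem~\ref{thm:torus} and Lemma~\ref{lem:maximal}, $X_t$ contains a special
Lagrangian torus $F$ on which $\lambda$ and $\mu$ vanish. The Ricci-flat metric
on $X_t$ is hyperk\"ahler \cite{Bea}, with $\omega_I=\omega_t$ and
$\omega_J+i\omega_K=\kappa\sigma_t$ for some $\kappa>0$. Thus
\begin{equation}\label{eq:classes}
\begin{gathered}
{[\omega_K]}=\kappa y\,\big(\mu-x\,q(\mu)\lambda\big),\\
q(\lambda,\omega_I)=q(\lambda,\omega_K)=0,\qquad q(\lambda,\omega_J)=\kappa>0 .
\end{gathered}
\end{equation}
In particular, $\omega_K|_F$ is exact. By Proposition~\ref{prop:rotation}, $F$ is
a Lagrangian complex torus in $M'\coloneqq(X_t,J)$. The twistor family joins $M'$
to $X_t$, so $M'\in\cM$. By \eqref{eq:classes}, $\lambda$ has type $(1,1)$ on
$M'$.

Let $\alpha$ be any rational $(1,1)$-class on $M'$. It is orthogonal to
$[\omega_K]$, so $q(\alpha,\mu)=x\,q(\mu)\,q(\alpha,\lambda)$. As $x$ is
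irrational, $q(\alpha,\lambda)=0$. Since $q$ has signature $(1,b_2-3)$ on
$H^{1,1}(M',\bR)$, either $q(\alpha)<0$ or $\alpha\in\bQ\lambda$. Hence $M'$ is
not projective, and Theorem~\ref{thm:GLR} gives a Lagrangian fibration
$M'\to B'$ with $B'$ projective. The pullback of an ample class of $B'$ is nef
and nonzero, so it is a nonzero multiple of $\lambda$. The multiple is positive,
because $q(\lambda,\omega_J)>0$. Thus $\lambda$ is semiample on $M'$, and
Theorem~\ref{thm:SV} shows that $L$ is semiample on $M$.

A sufficiently divisible power of $L$ is then the pullback of an ample line
bundle under a morphism $f\colon M\to B$ with connected fibers onto a normal
projective variety. We have $0<\dim B<2n$, since $\lambda\neq0$ and
$\lambda^{2n}=0$. By Matsushita's theorem \cite{Mat}, every such fibration is
Lagrangian; see \cite[Prop.~2.2]{GL} for the K\"ahler case.
\end{proof}

\end{document}
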